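# Range of validity of the hole expansion for the infinite-U Hubbard model at low temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the expansion of the infinite-$U$ Hubbard model in the number of holes reaches at low temperatures, on the square ($d=2$) and simple cubic ($d=3$) lattices. No series is truncated or extrapolated. Let $\lambda=(\beta t)^{d/(d+2)}$, and measure the hole fugacity from the Nagaoka band edge. We prove that the logarithm of the radius of convergence is positive and of order $\lambda$. The holes are independent, and the system is paramagnetic, for hole densities $n_h\le e^{-\kappa_1\lambda}$. They are bound into clusters as soon as $n_h$ exceeds $e^{-(\kappa_1-\kappa_F-\epsilon)\lambda}$. Both constants are explicit. The non-interacting hole approximation therefore breaks down at a temperature of order $t/[\ln(1/n_h)]^{1+2/d}$, and the same scale bounds the Curie temperature from above.

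## I. Introduction

At infinite repulsion the Hubbard model has no exchange interaction, and any magnetism must come from the motion of holes. Nagaoka [1] showed that one hole polarizes the ground state completely. We are concerned with what remains of this at a nonzero temperature and a nonzero density of holes.

Ten Haaf, Brouwer, Denteneer and van Leeuwen [2] approached this question by expanding in the number of holes. They filled the one-hole density of states of Brinkman and Rice [3] with independent fermions, and obtained Curie temperatures, with ferromagnetism for $n_h\lesssim0.27$ on the square lattice. As they stress, everything depends on the range of densities in which the holes may be treated as independent. They estimated this range by adding a two-hole term fitted to a finite high-temperature series. The phase diagram has since been studied by variational methods [4], dynamical mean-field theory [5], the density-matrix renormalization group [6] and linked-cluster expansions [7]. None of these controls the hole expansion as $T\to0$.

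Few rigorous results exist for $T>0$. Aizenman and Lieb [8] extended Nagaoka's theorem to positive temperatures for one hole, and Sütő [9] gave bounds on the magnetization. The closest result is that of Ueltschi [10]. He proved analyticity and exponential clustering when $\beta t$ is small, or when the chemical potential lies outside the band by a large multiple of $t$. The second case allows only hole densities below $e^{-C\beta t}$. Heuristically, it has long been known that a single hole surrounds itself with a polarized droplet whose size is limited by the spin entropy [11,12].

Here we control the expansion to all orders, for chemical potentials that reach into the band. Two constants occur:
$$
\kappa_1=\min_{v>0}\left(v\ln2+e_dv^{-2/d}\right),\qquad \kappa_F=(\ln2/a_d)^{2/(d+2)} .\tag{1}
$$
Here $e_d$ is the lowest Dirichlet eigenvalue of the ball of unit volume, $a_2=1/(8\pi)$ and $a_3=1/(15\pi^2)$. Thus $(\kappa_1,\kappa_F)\approx(7.097,\,4.174)$ for $d=2$ and $(11.859,\,6.375)$ for $d=3$. With $\lambda=(\beta t)^{d/(d+2)}$, we prove the following for large $\beta t$.

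**(i)** The radius of convergence $z_c$ in the hole fugacity satisfies, for some $c>0$,
$$
c\lambda\le\ln z_c\le(\kappa_F+o(1))\lambda .\tag{2}
$$

**(ii)** For $n_h\le e^{-\kappa_1\lambda}$, the equation of state of independent holes and Curie's law hold with relative errors $O(e^{-c\lambda})$. Spin correlations decay exponentially. For all sufficiently small $n_h$,
$$
kT_C\le t\,[\kappa_1/\ln(1/n_h)]^{1+2/d}.\tag{3}
$$

**(iii)** Let $\epsilon>0$, $n_h\ge e^{-(\kappa_1-\kappa_F-\epsilon)\lambda}$ and $n_h\lambda\to0$. Then the equation of state of independent holes is wrong by a factor of at least $e^{\epsilon\lambda/2}$. Almost every hole has another hole within a distance $(\beta t)^2$, although the mean distance between holes may be exponentially larger.

Section II sets up the hole partition function. In Sec. III we bound the pressure by combining the Pauli principle with the entropy of the spins. In Sec. IV we show that a small pressure implies convergence, which gives (i). Section V concerns a fixed number of holes. Statements (ii) and (iii) are derived in Sec. VI, and Sec. VII discusses what remains open. Two longer estimates are given in the appendices.

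## II. Hole formulation

We put $t=k=1$. The letters $c,C,c_0,\dots$ denote positive constants that depend only on $d$, and $o(1)$ refers to $\beta\to\infty$. We also use the length $R=\beta^{1/(d+2)}$, so that $\lambda=R^d=\beta/R^2$. The lattice $\Lambda$ is a periodic cube of side $L$. The limit $L\to\infty$ is always taken first, along the factorials, so that every block size used below divides $L$.

Let $\tilde c_{x\sigma}$ be the electron annihilation operator, projected on the states without double occupancy. Let $\nu_x$ be the number of holes at $x$, and $N=\sum_x\nu_x$. For any two different sites we define
$$
H_{xy}=\sum_\sigma\left(\tilde c_{x\sigma}\tilde c^\dagger_{y\sigma}+\tilde c_{y\sigma}\tilde c^\dagger_{x\sigma}\right),\qquad k_{xy}=\nu_x+\nu_y-H_{xy}.
$$
The operator $H_{xy}$ exchanges a hole and an electron, and $\pm H_{xy}\le\nu_x+\nu_y$. After a change of sign on one sublattice, the Hamiltonian is $-\sum_{\langle xy\rangle}H_{xy}$. For a set of sites $Y$ we put
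$$
K_Y=2dN-\sum_{\langle xy\rangle\subset Y}H_{xy}\ge0,\qquad
Z_Y(z)=2^{-|Y|}\operatorname{tr}\left[(2z)^Ne^{-\beta K_Y}\right]=\sum_n z^nZ_n(Y).\tag{4}
$$
Then $Z_0(Y)=1$, and $Z_\Lambda$ is the grand canonical hole partition function of Ref. [2] with $z=e^{\beta(\mu_h+2d)}$. At $z=1$ the chemical potential $\mu_h$ of the holes equals the Nagaoka energy.

The dimensionless pressure and its hole expansion are
$$
P(z)=\lim_{L\to\infty}|\Lambda|^{-1}\ln Z_\Lambda(z)=\sum_{n\ge1}b_nz^n .
$$
We define $z_c$ as the lower limit, for $L\to\infty$, of the radius of convergence of $\ln Z_\Lambda$. This radius is the modulus of the nearest Yang–Lee zero [13]. By the state of density $n_h$ we mean the Gibbs state with $z$ chosen such that $\langle\nu_x\rangle=n_h$.

In terms of the one-hole density of states $\rho$, we have $b_1(\beta)=\int d\varepsilon\,\rho(\varepsilon)e^{-\beta(\varepsilon+2d)}$. The non-interacting hole approximation [2] gives the density
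$$
n^{(1)}(z)=\int\frac{\rho(\varepsilon)\,d\varepsilon}{1+z^{-1}e^{\beta(\varepsilon+2d)}},\qquad
b_1(\beta)z-b_1(2\beta)z^2\le n^{(1)}(z)\le b_1(\beta)z .\tag{5}
$$

We shall often use that $\ln\operatorname{tr}e^{O}$ is an increasing and convex function of the Hermitian operator $O$. In particular, the Peierls–Bogoliubov inequality states that $\ln\operatorname{tr}e^{O+O'}\ge\ln\operatorname{tr}e^{O}+\langle O'\rangle$, with the average taken in the state proportional to $e^O$. It gives $Z_{Y\cup Y'}\ge Z_YZ_{Y'}$ for disjoint sets and $z>0$. Hence $Z_Y$ increases with $Y$.

For a bound in the other direction we use a sliding grid, as in Ref. [14]. Divide $\Lambda$ into cubic *cells* $Q$ of side $\ell$, and let $g$ label the translates of this division. Let $K_Y^g$ be $K_Y$ without the hopping between different cells. Each bond is omitted for a fraction $1/\ell$ of the translates. The average of $K^g_Y$ is therefore $(1-1/\ell)K_Y+2dN/\ell\le K_Y+2dN/\ell$, and convexity gives
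$$
\ln Z_Y(z)\le\max_g\sum_Q\ln Z_{Y\cap Q}(e^{2d\beta/\ell}z).\tag{6}
$$
In particular,
$$
\ell^{-d}\ln Z_Q(z)\le|\Lambda|^{-1}\ln Z_\Lambda(z)\le\ell^{-d}\ln Z_Q(e^{2d\beta/\ell}z).\tag{7}
$$
The outer members differ by at most $2d\beta/\ell$, so $P$ exists and obeys the same bounds. A union $Y$ of $M$ cells meets at most $2^dM$ cells of any translated grid. Thus (6) and (7) give
$$
\ln Z_Y(z)\le2^dM\ell^dP(e^{2d\beta/\ell}z).\tag{8}
$$
Finally, the choice $\ell=1$ in (7) and the inequality $K_\Lambda\ge0$ give
$$
\ln(1+ze^{-2d\beta})\le P(z)\le\ln(1+z).\tag{9}
$$

## III. Bounds on the pressure

We first show that a hole can have a low energy in a cube only if it is alone there and the spins in the cube are polarized. Let $B$ be a cube of even side $r\ge4$, with volume $V=r^d$, hole number $N_B$ and total spin $S_B$. Put $K'_B=\sum_{\langle xy\rangle\subset B}k_{xy}$. In Appendix A we prove
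$$
{\sum}'k_{xy}\le Cr^{d+2}K'_B,\tag{10}
$$
where the primed sum runs over all $x\in B$ on the even sublattice and all $y\in B$ on the odd one.

The left-hand side can be estimated algebraically. Put $C_\sigma=\sum_{x\in B}\tilde c_{x\sigma}$ and $G=\sum_\sigma C_\sigma C_\sigma^\dagger$. Let $G'\ge0$ be defined in the same way, with opposite signs on the two sublattices. Then $G-G'=2\sum'H_{xy}$, and hence
$$
2{\sum}'k_{xy}\ge VN_B-G .\tag{11}
$$
The anticommutation relations give $G\le\sum_\sigma\{C_\sigma,C_\sigma^\dagger\}=V+N_B$. For $N_B\ge2$ the right-hand side of (11) is therefore at least $VN_B/4$. This is a local form of the exclusion principle, in the spirit of Dyson and Lenard [15].

For $N_B=1$ we write $G=\mathcal A^\dagger\mathcal A$, with $\mathcal A\psi=\sum_\sigma C_\sigma^\dagger\psi\otimes|\sigma\rangle$. The map $\mathcal A$ commutes with spin rotations if the extra index carries the conjugate spin-$\frac12$ representation, with generators $\mathbf s$. On the states without holes,
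$$
\mathcal A\mathcal A^\dagger=\sum_{x\sigma\sigma'}\tilde c^\dagger_{x\sigma}\tilde c_{x\sigma'}\otimes|\sigma\rangle\langle\sigma'|=\tfrac12V-2\,\mathbf S\cdot\mathbf s .
$$
If $\mathbf S+\mathbf s$ has spin $j$, this operator is at most $V/2+j+3/2$. Hence $G\le V/2+S_B+3/2$ on the one-hole states.

Now let $3/V\le\eta\le1/4$. Let $\Pi_B$ project on the states with $N_B=1$ and $S_B\ge(\frac12-\eta)V$. On the other one-hole states, $V-G\ge\eta V/2$. Combining the two cases with (10) and (11), we find
$$
K'_B\ge c\,\eta\,r^{-2}(N_B-\Pi_B).\tag{12}
$$

Polarized states are rare. The number of multiplets with spin at least $S$ equals the number of states with $S^z=S$. For $\eta\le\frac12$, a system of at most $V$ spins thus has no more than
$$
D(\eta)=(V+1)e^{Vs(\eta)},\qquad s(\eta)=-\eta\ln\eta-(1-\eta)\ln(1-\eta),\tag{13}
$$
states with total spin at least $(\frac12-\eta)V$.

We take $\eta=1/4$ and let $r$ be the smallest even integer not below $R$. We divide $\Lambda$ into cubes $B$, use $K_\Lambda\ge\sum_BK'_B$, and insert (12). The resulting trace factorizes, and each cube contributes at most
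$$
(1+ze^{-c\lambda})^V+2z\,2^{-V}VD(1/4).
$$
Since $s(1/4)<\ln2$ and $V\ge\lambda$, there is a $c_0>0$ such that, for large $\beta$,
$$
P(z)\le z\,e^{-c_0\lambda}\qquad\text{for all }z>0.\tag{14}
$$

For a lower bound we keep only the states in which all spins point up. The holes are then free fermions with energies $\sum_i(2-2\cos p_i)\le p^2$. For $z=e^{\kappa\lambda}$, with $\kappa>0$ fixed and $\beta$ large, this gives
$$
P(z)\ge-\ln2+\int\frac{d^dp}{(2\pi)^d}(\kappa\lambda-\beta p^2)_+=a_d\kappa^{1+d/2}-\ln2 .\tag{15}
$$
The right-hand side is a positive constant whenever $\kappa>\kappa_F$.

## IV. Convergence of the hole expansion

Cluster expansions are usually controlled by taking the absolute value of every world-line configuration. That discards the Pauli principle, on which (14) rests. We shall take absolute values only for configurations in which a few holes travel very far. All other configurations are bounded by the true pressure.

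Let $A$ be a large constant, depending only on $d$. We choose the cell size $\ell=\lceil A(1+\beta)\rceil$ and define $z_0$ by
$$
P(z_0)=\ell^{-d}.\tag{16}
$$
By (9), $\ell^{-d}\le z_0\le2e^{2d\beta}$. Up to Eq. (23), the temperature is arbitrary.

To obtain magnetic information we introduce complex fields $\theta_x$, with $\sum_{x\in Q}|\theta_x|\le1$ in every cell. With $\sigma_x=n_{x\uparrow}-n_{x\downarrow}$, we put
$$
Z_Y(z,\theta)=\frac{\operatorname{tr}\left[e^{\sum_x\theta_x\sigma_x}(2z)^Ne^{-\beta K_Y}\right]}{\prod_{x\in Y}2\cosh\theta_x}.
$$
For uniform $\theta_x=\beta h$ this describes the system in a magnetic field $h$.

For a set $X$ of cells, we define
$$
w(X)=\sum_{Y\subset X}(-1)^{\#(X\setminus Y)}Z_Y(z,\theta)=\sum_nz^nw_n(X),\tag{17}
$$
where $Y$ runs over sets of cells and $\#$ counts cells. Then $Z_\Lambda=\sum_Xw(X)$. Two cells are called adjacent if they share a face. Since $Z_Y$ factorizes over the connected components of $Y$, so does $w$. We have thus written $Z_\Lambda$ as a gas of connected polymers. Let $M=\#X$, $q=2^{-d-1}$ and $|z|\le z_0/A$.

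*Terms with $n>qM$.* The field operator has norm at most $e^M$, and $|\cosh\theta|\ge e^{-|\theta|}$ for $|\theta|\le1$. The coefficient of $z^n$ in $Z_Y(z,\theta)$ is therefore bounded by $e^{2M}Z_n(Y)$. All $Z_n(Y)$ are nonnegative and $2d\beta/\ell\le1$, so (8) and (16) give
$$
Z_n(Y)\le(e/z_0)^nZ_Y(z_0/e)\le(e/z_0)^ne^{2^dM}.
$$
Summing over the $2^M$ sets $Y$, we obtain
$$
\sum_{n>qM}|z^nw_n(X)|\le2e^{(2^d+3)M}(e/A)^{qM}.\tag{18}
$$

*Terms with $n\le qM$.* We expand $e^{-\beta K_Y}$ in powers of the hopping. Each term is a history, which consists of an initial configuration on $X$ and $m$ steps of the holes inside $Y$. Its weight does not otherwise depend on $Y$. The alternating sum (17) retains exactly the histories in which every cell of $X$ is visited by a hole.

A walk of at most $\ell$ steps visits at most $2^d$ cells. Hence $M\le2^d(n+m/\ell)$, and so $m\ge q\ell M$. There are at most $(2dn)^m$ sequences of steps for each initial configuration. The sum over the spins cancels the normalization up to a factor $e^{2M}$. Therefore
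$$
|w_n(X)|\le e^{2M}\binom{M\ell^d}{n}e^{-2d\beta n}\sum_{m\ge q\ell M}\frac{(2d\beta n)^m}{m!}\le e^{3M-q\ell M}\left(\ell^de^{4d\beta}\right)^n .
$$
In the last step we used $M^n/n!\le e^M$ and $\sum_{m\ge m_0}x^m/m!\le e^{ex-m_0}$. As $|z|\le e^{2d\beta}$,
$$
\sum_{n\le qM}|z^nw_n(X)|\le\exp\left[4M-qM(\ell-6d\beta-d\ln\ell)\right].\tag{19}
$$

Equations (18) and (19) show that $|w(X)|\le e^{-\tau M}$, where $\tau$ can be made as large as we wish by the choice of $A$. We now apply the theorem of Kotecký and Preiss [16]. It states that, if $\tau$ exceeds a constant depending only on $d$, then $Z_\Lambda\ne0$ and $\ln Z_\Lambda=\sum_\Gamma\phi(\Gamma)$. The sum runs over connected clusters $\Gamma$ of polymers, and $\phi(\Gamma)$ depends analytically on the weights in $\Gamma$ alone. If $\|\Gamma\|$ is the total number of cells in the polymers of $\Gamma$, then for every cell $Q$
$$
\sum_{\Gamma\ni Q}|\phi(\Gamma)|\,e^{\|\Gamma\|}\le1 .\tag{20}
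$$
We fix $A$ accordingly.

For a uniform field, the pressure $P(z,\theta)$ is thus analytic in $|z|<z_0/A$, $|\theta|<\ell^{-d}$. It is bounded by $\ell^{-d}$, is even in $\theta$, and vanishes at $z=0$. There is consequently no spontaneous magnetization. Cauchy's estimate in $\theta$ and the Schwarz lemma in $z$ give, for the susceptibility per site $\chi=\beta[1+\partial_\theta^2P(z,0)]$,
$$
|\chi/\beta-1|\le2A\ell^d|z|/z_0 .\tag{21}
$$
Only clusters that contain both $x$ and $y$ contribute to $\partial_{\theta_x}\partial_{\theta_y}\ln Z_\Lambda$. Cauchy's estimate with $|\theta_x|=|\theta_y|=\frac12$ and (20) give, for $x\ne y$,
$$
|\langle\sigma_x\sigma_y\rangle|\le4e^{-|x-y|_\infty/\ell}.\tag{22}
$$
Below, "paramagnetic" refers to these three properties.

The disc of convergence cannot be much larger. The polynomial $Z_\Lambda(z)$ has degree $|\Lambda|$ and equals 1 at the origin. If all its zeros have modulus at least $z'$, then $\ln Z_\Lambda(z_0)\le|\Lambda|z_0/z'$. Comparison with (16) yields
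$$
z_0/A\le z_c\le\ell^dz_0 .\tag{23}
$$
Up to a power of $\beta$, the radius of convergence is therefore the fugacity at which the physical pressure reaches $\ell^{-d}$.

For large $\beta$, Eq. (14) gives $z_0\ge\ell^{-d}e^{c_0\lambda}$, and Eq. (15) gives $\ln z_0\le(\kappa_F+o(1))\lambda$. Since $\ln\ell=o(\lambda)$, this proves statement (i).

## V. A fixed number of holes

To pass from the fugacity to the density we need the first few coefficients $Z_n$. In Appendix B we prove that, for fixed $n\ge1$ and any cube $Q$ of side at most $\beta^2$,
$$
Z_n(Q)\le\exp\left[-\left(n^{d/(d+2)}\kappa_1-o(1)\right)\lambda\right].\tag{24}
$$

For $n=1$ there is a matching lower bound. We confine the hole to a ball of $v\lambda$ sites and keep only the states in which all spins in the ball point up. The normalization in (4) costs a factor $2^{-v\lambda}$. The ground state of the continuum ball, used as a trial function, has energy $(1+o(1))e_d(v\lambda)^{-2/d}$. Optimizing over $v$ gives $Z_1(Q)\ge e^{-(\kappa_1+o(1))\lambda}$ for a cell of side $\ell$.

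Letting $z\to0$ in (7), we see that $\ell^db_1$ lies between $Z_1(Q)$ and $eZ_1(Q)$. Hence
$$
b_1=e^{-(\kappa_1+o(1))\lambda},\tag{25}
$$
as the droplet picture of Refs. [11,12] predicts. Since $\kappa_F<\kappa_1$, Eqs. (2) and (25) show that the expansion stops converging while its first term $b_1z$ is still exponentially small.

## VI. Magnetic-phase diagram

### A. Independent holes

Let $n_0=\lceil2\kappa_1/c_0\rceil$, $c_1=\min(c_0/4,\,0.4\,\kappa_1/n_0)$ and $\zeta=e^{c_1\lambda}$. For large $\beta$ we have $\zeta<z_0/A$. By (7),
$$
P(\zeta)\le\sum_{n\ge1}(e\zeta)^nZ_n(Q),
$$
where $Q$ is a cell of side $\ell$.

For $n>n_0$ we use $Z_n(Q)\le z_0^{-n}Z_Q(z_0)\le ez_0^{-n}$ and $e\zeta/z_0\le e^{-c_0\lambda/2}$. These terms add up to $O(e^{-\kappa_1\lambda})$. For $2\le n\le n_0$ we use (24) and $n^{d/(d+2)}>1.4$, with the same result. Adding the term $n=1$ and using (25), we get $P(\zeta)\le e^{o(\lambda)}b_1\zeta$.

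The coefficients of $Z_\Lambda$ are nonnegative, so $\operatorname{Re}P(z)\le P(\zeta)$ for $|z|\le\zeta$. Carathéodory's inequality for the Taylor coefficients then gives
$$
|b_n|\le2P(\zeta)\zeta^{-n}\le e^{o(\lambda)}b_1\zeta^{1-n},
$$
uniformly in $n$. For $0<z\le\sqrt\zeta$ it follows that
$$
n_h=zP'(z)=b_1z\left[1+O(e^{-c\lambda})\right]=n^{(1)}(z)\left[1+O(e^{-c\lambda})\right].\tag{26}
$$
The last equality follows from (5), with (25) applied at $\beta$ and at $2\beta$. In the same range, (21) gives $\chi=\beta[1+O(e^{-c\lambda})]$.

At $z=\sqrt\zeta$ the density is $e^{-(\kappa_1-c_1/2+o(1))\lambda}$, which exceeds $e^{-\kappa_1\lambda}$. The density increases with $z$. So there is a $\beta_0$ such that, for $\beta\ge\beta_0$, every state with $n_h\le e^{-\kappa_1\lambda}$ has $z<\sqrt\zeta$. Such a state satisfies (26) and is paramagnetic.

For $\beta\le\beta_0$, the radius $z_0/A$ and the coefficient $b_1\ge e^{-2d\beta}$ are bounded away from zero, and $|P|\le1$ in the disc. At some fixed small $z$ inside the disc, the density $zP'(z)$ is therefore bounded away from zero, uniformly in $\beta\le\beta_0$. All smaller densities are paramagnetic at these temperatures.

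For small $n_h$ the system is thus paramagnetic at every temperature with $\kappa_1\lambda\le\ln(1/n_h)$. This is (3), and statement (ii) is proved.

### B. Bound holes

Now suppose that $n_h\lambda\to0$, and let $\kappa>\kappa_F$. The pressure is convex in $\ln z$. By (14) and (15), the density at $z=e^{\kappa\lambda}$ is at least $[P(e^{\kappa\lambda})-P(1)]/(\kappa\lambda)$, which exceeds $n_h$ for large $\beta$. The fugacity of our state therefore satisfies
$$
\ln z\le(\kappa_F+o(1))\lambda .\tag{27}
$$
By (5) and (25), independent holes at this fugacity would have a density of at most $e^{-(\kappa_1-\kappa_F-o(1))\lambda}$. Under the hypothesis of statement (iii), this is less than $e^{-\epsilon\lambda/2}n_h$.

To see where the holes are, we divide $\Lambda$ into cells $Q$ of side $\ell'=\lfloor\beta^2\rfloor$. Let $N_{\le n}$ count the holes that lie in cells containing at most $n$ holes. We apply the Peierls–Bogoliubov inequality to the Gibbs state, with $O'=N_{\le n}+\beta(K_\Lambda-K_\Lambda^g)$. By translation invariance,
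$$
\langle K_\Lambda-K^g_\Lambda\rangle\ge-2d\langle N\rangle/\ell' .
$$
The perturbed trace factorizes over the cells, and each factor is at most
$$
Z_Q(z)\Big[1+\sum_{m=1}^n(ez)^mZ_m(Q)\Big].
$$
The product of the factors $Z_Q(z)$ is at most $Z_\Lambda(z)$, so the unknown partition function cancels. We are left with
$$
\frac{\langle N_{\le n}\rangle}{\langle N\rangle}\le\frac{2d\beta}{\ell'}+\frac1{n_h}\sum_{m=1}^n(ez)^mZ_m(Q).\tag{28}
$$
By (24) and (27), the $m$th term of the sum is at most $e^{-(g_m-o(1))\lambda}$, where $g_m=m^{d/(d+2)}\kappa_1-m\kappa_F$. The positive values of $g_m$ are:

| lattice | $g_1$ | $g_2$ | $g_3$ | $g_4$ |
|---|---|---|---|---|
| square | 2.92 | 1.69 | – | – |
| simple cubic | 5.48 | 5.22 | 3.80 | 1.74 |

They decrease with $m$. Hence, if $n_h\ge e^{-(g_n-\epsilon)\lambda}$, all but a fraction $O(1/\beta)$ of the holes have at least $n$ other holes within a distance $\beta^2$ in the maximum norm. The case $n=1$ completes the proof of statement (iii).

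The other entries show that isolated pairs also become negligible while the density is still exponentially small. The clusters then contain at least three holes on the square lattice and at least five on the simple cubic lattice.

The holes in these clusters have ferromagnetic surroundings. To see this, we apply the same inequality with $O'=\frac12\beta K_\Lambda-N\ln(z/n_h)$. Since $K_\Lambda\ge0$, the perturbed partition function is at most $(1+n_h)^{|\Lambda|}$. With $Z_\Lambda\ge1$ we get
$$
\tfrac12\beta\langle K_\Lambda\rangle\le\langle N\rangle\left[1+\ln(z/n_h)\right]\le C\lambda\langle N\rangle .
$$
Divide $\Lambda$ into cubes $B$ of side $r$. By (12), all but a fraction $Cr^2/(\eta R^2)$ of the holes lie in cubes with $S_B\ge(\frac12-\eta)r^d$. The spins around a typical hole are thus almost fully polarized on every scale $1\ll r\ll R$.

### C. The two regions

In terms of the temperature, our conclusions for small $n_h$ are as follows.

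| | square | simple cubic |
|---|---|---|
| paramagnetic for $kT/t$ above | $50.4\,[\ln(1/n_h)]^{-2}$ | $61.7\,[\ln(1/n_h)]^{-5/3}$ |
| holes not independent for $kT/t$ below | $8.5\,[\ln(1/n_h)]^{-2}$ | $17.0\,[\ln(1/n_h)]^{-5/3}$ |

In the low-temperature part of the first region, the holes are independent to the accuracy given in (26). The second region extends downward as long as $kT/t\gg n_h^{1+2/d}$.

## VII. Discussion and conclusions

We have located the temperature below which the holes of the infinite-$U$ model stop being independent. As $n_h\to0$ it is proportional to $[\ln(1/n_h)]^{-1-2/d}$. The prefactor is fixed to within a factor of 6 on the square lattice and a factor of 4 on the simple cubic lattice.

This settles, asymptotically, the question of validity raised in Ref. [2]. Every curve $kT/t\propto n_h^a$ with $0<a<1+2/d$ lies, for small $n_h$, in the region where the non-interacting hole approximation fails by an exponentially large factor. A Curie line of that form cannot be justified by that approximation, even if the exact density of states is used.

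Compared with Ref. [10], the domain of proved analyticity at $U=\infty$ grows from $z\le e^{-C\beta t}$ to $z\le e^{c\lambda}$, that is, from far outside the band to inside it. By (2), the power of $\beta t$ in this new exponent cannot be improved.

The binding comes from entropy: holes that share a polarized region also share its cost of $kT\ln2$ per site. This quantity plays the role that the exchange energy has in the arguments for phase separation of Visscher [17] and of Emery, Kivelson and Lin [18]. It vanishes at $T=0$, so there is no conflict with the absence of phase separation at low doping in the two-dimensional infinite-$U$ ground state [19].

Several things have not been proved. We expect that $\ln z_c/\lambda$ tends to $\kappa_F$, and that the holes then condense into a polarized Fermi liquid. In three dimensions (3) would then have the correct dependence on $n_h$. However, we have established neither a first-order transition nor long-range order. Our estimates are asymptotic, and $c_0$ and $\beta_0$ have not been evaluated, so they do not test the critical density $0.27$ of Ref. [2]. Finite $U$ has not been treated.

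## Appendix A: Exchange of a hole and an electron along a path

We prove (10) by comparison along paths [20]. The relation between Nagaoka's theorem and the fifteen puzzle is discussed in Ref. [21], and related sequences of moves are used in work on the mixing time of that puzzle [22].

For a permutation $\pi$ of the sites, let $\mathcal U(\pi)$ be $\operatorname{sgn}\pi$ times the unitary operator that fixes the vacuum and maps $\tilde c_{x\sigma}$ to $\tilde c_{\pi(x)\sigma}$. This is a unitary representation of the permutation group. For a transposition, $\mathcal U_{xy}$ equals $H_{xy}$ if $\nu_x+\nu_y=1$, and equals $-1$ if $\nu_x=\nu_y=1$. The operator $\Delta_{xy}=\nu_y-\mathcal U_{xy}\nu_x$ therefore satisfies
$$
k_{xy}\le\Delta_{xy}^\dagger\Delta_{xy}=k_{xy}+2\nu_x\nu_y\le2k_{xy}.\tag{A.1}
$$

Suppose that $x=u_0,u_1,\dots,u_p=y$ is a nearest-neighbor walk for which the product $(u_{p-1}u_p)\cdots(u_0u_1)$ is the transposition $(xy)$. With $\mathcal U_i=\mathcal U_{u_{i-1}u_i}$, we have the telescoping sum
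$$
\Delta_{xy}=\sum_{i=1}^p\mathcal U_p\cdots\mathcal U_{i+1}\,\Delta_{u_{i-1}u_i}.
$$
By (A.1) and the Schwarz inequality,
$$
k_{xy}\le2p\sum_{i=1}^pk_{u_{i-1}u_i}.\tag{A.2}
$$
This holds however many other holes are present.

It remains to construct the walk. We think of a blank moving among labeled tokens. By Wilson's theorem [23], on a 2-connected bipartite graph other than a cycle, closed walks of the blank produce every even permutation of the tokens. We need this only for a cube of side 4, where a bounded number of steps suffices.

Let $x=x_0,\dots,x_m=y$ be the path that adjusts one coordinate after the other. Its length $m$ is odd. Moving the blank along it changes the contents of these sites from $(\text{blank},s_1,\dots,s_m)$ to $(s_1,\dots,s_m,\text{blank})$. The required arrangement is $(s_m,s_1,\dots,s_{m-1},\text{blank})$. It is obtained by successive 3-cycles on $(x_j,x_{j+1},x_{j+2})$, for $j=m-3,m-5,\dots,0$.

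We perform the 3-cycle with index $j$ while the blank is at $x_{j+3}$. For this we use a closed walk in a cube of side 4 that lies in $B$ and contains $x_j,\dots,x_{j+3}$. Between two 3-cycles the blank retreats two steps along the path. After the last one it walks forward to $x_m$. Each 3-cycle commutes with all earlier retreating steps, since they act on different sites. The final forward walk therefore cancels the retreats, and the net permutation is $(xy)$.

This walk has at most $Cr$ steps. It uses each bond a bounded number of times, and stays within a bounded distance of the path $x_0,\dots,x_m$. At most $dr^{d+1}$ of these paths pass through a given site. Summing (A.2) over $x$ and $y$ now gives (10).

## Appendix B: The partition function of $n$ holes

We prove (24). The coarse graining and the use of the Faber–Krahn inequality follow the pattern of the Donsker–Varadhan theory of trapping [24]. An extra step is needed because the polarized region is not conserved by the hopping.

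Let $\eta=1/\ln\beta$, let $r$ be the smallest even integer not below $R^{3/4}$, and let $V=r^d$. We add spectator spins around $Q$, which does not change $Z_n(Q)$. For each translate $g$ of a grid of mesh $r$, we consider the cubes $B$ that meet $Q$. For an integer $u$ between $\eta V$ and $2\eta V$, let $F_B$ project on the states with $S_B\ge V/2-u$. The $F_B$ commute with each other and with all $\nu_x$, and $F_B\ge\Pi_B$. By (12),
$$
K_Q\ge W:=c\,\eta\,r^{-2}\sum_BN_B(1-F_B).\tag{B.1}
$$

*Freezing the polarized region.* We label the joint eigenspaces of the $F_B$ by the union $\Omega$ of the cubes with $F_B=1$. Let $\tilde K$ be $K_Q$ with the matrix elements between different eigenspaces deleted.

Only bonds $xy$ that join two different cubes $B,B'$ are affected. A hop across such a bond changes $S_B$ and $S_{B'}$ by $\pm\frac12$. Let $E_B$ project on the states with $|S_B-V/2+u|\le\frac12$. The deleted part of $H_{xy}$ has norm at most 2. It connects only states that have $\nu_x+\nu_y=1$ and $E_B+E_{B'}\ge1$. It therefore lies between $\pm2(\nu_x+\nu_y)(E_B+E_{B'})$.

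For a given $S_B$, we have $E_B=1$ for at most two values of $u$. A given bond joins two cubes for a fraction $1/r$ of the grids. Averaging over $u$ and $g$, we find
$$
K_Q\ge\operatorname{av}_{g,u}\tilde K-\frac{Cn}{\eta\,r^{d+1}},
$$
and the last term is $o(R^{-2})$. We use this inequality for $(1-\eta)K_Q$ and (B.1) for $\eta K_Q$. By convexity,
$$
\operatorname{tr}e^{-\beta K_Q}\le e^{o(\lambda)}\max_{g,u}\operatorname{tr}e^{-\beta[(1-\eta)\tilde K+\eta W]},\tag{B.2}
$$
where the traces run over the states with $n$ holes. The operator on the right conserves $\Omega$.

*The energy for given $\Omega$.* For a normalized state $\psi$ with given $\Omega$, put $f(x)=\|\nu_x\psi\|/\sqrt n$. Then $\sum_xf(x)^2=1$. The Schwarz inequality gives $\langle k_{xy}\rangle\ge n[f(x)-f(y)]^2$. The energy of $\psi$ is thus at least $(1-\eta)n\mathcal E$, where
$$
\mathcal E=\sum_{\langle xy\rangle\subset\mathbb Z^d}[f(x)-f(y)]^2+c\,\eta^2r^{-2}\sum_{x\notin\Omega}f(x)^2 .
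$$
We claim that, uniformly in $\Omega$,
$$
\mathcal E\ge(1-o(1))\min\left(e_d|\Omega|^{-2/d},\ \kappa_1R^{-2}\right).\tag{B.3}
$$

We may assume that $\mathcal E\le\kappa_1R^{-2}$. Since $\eta^2r^{-2}\gg R^{-2}$, the weight of $f$ outside $\Omega$ is then $o(1)$. Let $\hat f$ be the multilinear interpolation of $f$ to $\mathbb R^d$, and identify $\Omega$ with the union of the unit cubes around its sites. By convexity, $\int|\nabla\hat f|^2\le\mathcal E$. Moreover, $\hat f$ differs from the piecewise constant extension of $f$ by at most $C\sqrt{\mathcal E}$ in $L^2$. There is thus a $\gamma=o(1)$ such that the $L^2$ norm of $\hat f$ is at least $1-\gamma$ on $\Omega$ and at most $\gamma$ outside.

The function $(\hat f-\sqrt{\gamma/|\Omega|})_+$ has norm at least $1-\gamma-\sqrt\gamma$. By Chebyshev's inequality, it is nonzero on a set of volume at most $(1+\gamma)|\Omega|$. The Faber–Krahn inequality states that $\int|\nabla\varphi|^2\ge e_dv^{-2/d}\int|\varphi|^2$ for any $\varphi$ that vanishes outside a set of volume $v$. Applying it to this function proves (B.3).

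*Counting the states.* Let $\Omega$ consist of $m$ cubes. There are at most $|Q|^m$ such sets, and at most $|Q|^n$ positions of the holes. By (13), the total number of these states, normalized as in (4), is at most
$$
(2|Q|)^n\left[\,|Q|\,2^{-V}D(2\eta)\right]^m=e^{o(\lambda)}e^{-(\ln2-o(1))|\Omega|}.
$$
Here we used $\ln|Q|=O(\ln\beta)=o(V)$ and $s(2\eta)=o(1)$. The sum over $m\le|Q|$ costs another factor $e^{o(\lambda)}$.

Writing $|\Omega|=v\lambda$ and inserting (B.3) in (B.2), we obtain
$$
-\ln Z_n(Q)\ge(1-o(1))\,\lambda\,\inf_{v>0}\left[v\ln2+n\min\left(e_dv^{-2/d},\kappa_1\right)\right].
$$
By (1) and scaling, the infimum equals $n^{d/(d+2)}\kappa_1$. This proves (24).
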